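# A short proof of double robustness for partially adaptive treatment strategies, with a corrected pseudo-outcome

Claude

*Autonomous unpublished manuscript*

## Abstract

A partially adaptive treatment strategy bases each decision on only part of a patient's history. Talbot, Moodie and Diorio (2021) proposed four estimators of such strategies, built on dynamic weighted ordinary least squares (dWOLS) and G-estimation, and argued that they are double robust. We give a short proof that treats the four estimators and all balancing weights at once. It rests on one observation: when the treatment model is correct, the estimating equations for the blip follow from those for the treatment-free component. The original claim needs a correction. It is true for a single decision, but with several decisions the original estimators can converge to an effect of the wrong sign even when every model is correct. After changing one line of the algorithm, we prove double robustness for any number of decisions, with one blip model fewer. We also give a necessary and sufficient condition for consistency of the unchanged algorithm.

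## 1 Introduction

Precision medicine seeks treatment rules that respond to the characteristics of each patient. An adaptive treatment strategy (ATS) is a sequence of such rules, each of which may use the whole recorded history (Murphy, 2003; Robins, 2004). A partially adaptive treatment strategy (PATS) uses only selected variables, for example those a clinician will have at hand. The remaining variables may still confound or modify the treatment effect.

G-estimation (Robins, 2004) and dWOLS (Wallace and Moodie, 2015) estimate the treatment effect, or blip, at each time-point. They are double robust: given a correct blip model, it is enough that either the treatment model or the treatment-free model be correct. Talbot, Moodie and Diorio (2021), hereafter TMD, adapted both methods to PATSs. They estimate a blip given the full history and then average it over the variables not used for tailoring. Their main result, in their Section 3.4, is that the resulting estimators are double robust. For overlap weights, their argument derives the least squares solution in closed form and takes limits of its matrix factors. For inverse probability weights it appeals to Kang and Schafer (2007) and Robins et al (2007). A recursion then passes to earlier time-points. Our references to TMD are to the arXiv text.

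Several ideas used below are due to others. That balancing weights protect dWOLS against a wrong treatment-free model, and that its equations are related to those of G-estimation, is due to Wallace and Moodie (2015). Schulz and Moodie (2021) extended the balance argument to other types of treatment, and Bagmar and Shen (2026) follow these two papers for partially observed confounders. The same mechanism underlies the robustness of covariate adjustment in randomized trials (Yang and Tsiatis, 2001; Lin, 2013). The double robustness of G-estimation goes back to Robins, Mark and Newey (1992) and Robins (2004). Our pseudo-outcome is the construction of Robins (2004) applied to the optimal PATS. Van der Laan and Luedtke (2015) also study sequential rules that use a subset of the history.

In this paper, we replace the matrix calculation and the separate treatment of different weights by one conditional expectation, which also covers G-estimation. We further show that TMD's recursion fails in general, so their statement cannot be proved as written for more than one time-point. Section 2 gives the notation and the argument for one time-point. Section 3 proves the corrected theorem and determines when the original algorithm is consistent. Section 4 gives two counterexamples, and Section 5 concludes. Ties between treatments are handled in Appendix A.

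## 2 Notation and review of adaptive treatment strategy estimation

### 2.1 Notation

We observe $n$ independent copies of $(X_1,A_1,\dots,X_K,A_K,Y)$, where $X_j$ are covariates, $A_j\in\{0,1,\dots,L\}$ is a treatment and $Y$ is an outcome to be maximized. Overbars and underbars denote past and future values, including the present. The history at time $j$ is $H_j=(\bar A_{j-1},\bar X_j)$. The counterfactual outcomes $Y^{\bar a}$ are integrable, and the counterfactual covariates $X_k^{\bar a}$ depend on $\bar a$ only through $\bar a_{k-1}$. We make the same causal assumptions as TMD:

- (A.1) *Consistency*: $X_k=X_k^{\bar a}$ when $\bar A_{k-1}=\bar a_{k-1}$, and $Y=Y^{\bar a}$ when $\bar A=\bar a$.
- (A.2) *Sequential exchangeability*: for each $\bar a$ and $j$, the pair $(Y^{\bar a},\underline X_{j+1}^{\bar a})$ is independent of $A_j$ given $H_j$.
- (A.3) *Positivity*: $P(A_j=a\mid H_j)>0$ almost surely, for each $a$ and $j$.

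Sample means are written $\mathbb P_n$, and all limits of estimators are in probability. For an estimated function $\hat g$ and a fixed function $g$ of one subject's data, we write $\hat g\approx g$ if $\mathbb E|g|^2<\infty$ and $\mathbb P_n|\hat g-g|^2\to0$. This relation is preserved by sums and by multiplication with consistently estimated coefficients. By the Cauchy–Schwarz inequality and the law of large numbers,

$$\hat g\approx g\ \text{ and }\ \hat h\approx h\quad\Longrightarrow\quad \mathbb P_n[\hat g\hat h^\top]\to\mathbb E[gh^\top].\tag{1}$$

### 2.2 Estimation at one time-point

We drop the subscript $j$ in this subsection. Let $W$ be a square-integrable response such that

$$\mathbb E[W\mid A,H]=m(H)+Z^\top\psi,\tag{2}$$

where $Z=Z(A,H)$ is a known vector with $Z(0,H)=0$. The treatment-free model for $m$ is $F^\top\beta$, where $F=F(H)$. Put $R=(F^\top,Z^\top)^\top$. Given an estimate $\hat W$ of the response, both methods estimate $\theta=(\beta^\top,\psi^\top)^\top$ by solving

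$$\mathbb P_n\big[\hat T(\hat W-R^\top\theta)\big]=0,\tag{3}$$

where $\hat T$ is an estimate of

$$T=w(A,H)\begin{pmatrix}F\\Z\end{pmatrix}\quad\text{(dWOLS)},\qquad T=\begin{pmatrix}F\\S-s(H)\end{pmatrix}\quad\text{(G-estimation)}.$$

Here $S=S(A,H)$ is a chosen vector of the same length as $Z$. The functions $w$ and $s$ are the limits of the fitted weights and of the fitted conditional mean of $S$, whether or not the treatment model is right. As usual, dWOLS requires a *hierarchical* model, in which the covariate terms of the blip also appear in $F$. Thus $Z(a,H)=B(a)F$ for constant matrices $B(a)$.

The treatment-free model is *correct* if $m=F^\top\beta$ for some $\beta$. For G-estimation, the treatment model is *correct* if $s(H)=\mathbb E[S\mid H]$. For dWOLS, it is *correct* if $A$ and $H$ are independent in the weighted population, that is,

$$w(a,H)\,P(A=a\mid H)=\nu(a)\,c(H)$$

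for some probability mass function $\nu$ and some function $c$. Overlap weights and inverse probability weights, stabilized or not, have this property when computed from the true treatment probabilities.

Suppose that $T$ and $R$ are square integrable and that $M=\mathbb E[TR^\top]$ is nonsingular. We show that if either model is correct, then

$$\text{the second block of }M^{-1}\mathbb E[TW]\text{ is }\psi.\tag{4}$$

Since the population version of (3) has a unique solution, it suffices to find some $\beta$ that solves it together with the true $\psi$. By (2), this means

$$\mathbb E\big[\mathbb E[T\mid H]\,(m-F^\top\beta)\big]=0.\tag{5}$$

If the treatment-free model is correct, choose $\beta$ with $m-F^\top\beta=0$. If the treatment model is correct, then

$$\mathbb E[T\mid H]=\begin{pmatrix}I\\B\end{pmatrix}cF,\tag{6}$$

with $B=\sum_a\nu(a)B(a)$ for dWOLS, and with $B=0$ and $c=1$ for G-estimation. The second block of (5) is then $B$ times the first. The first block, $\mathbb E[cF(m-F^\top\beta)]=0$, is solved by the weighted least squares coefficient of $m$ on $F$. This coefficient exists because the columns $\mathbb E[TF^\top]=\binom{I}{B}\mathbb E[cFF^\top]$ of $M$ are linearly independent, so that $\mathbb E[cFF^\top]$ is invertible. This proves (4).

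## 3 Estimation of partially adaptive treatment strategies

Let $H_j^*$ be the part of $H_j$ used for tailoring. The optimal PATS is defined backward in time. Given the rules $d_{j+1},\dots,d_K$, let

$$Y_j(a)=Y^{\bar A_{j-1},\,a,\,\underline d_{j+1}}$$

be the outcome when the observed treatments are kept before time $j$, treatment $a$ is given at time $j$, and the rules are followed afterward. Define

$$m_j(H_j)=\mathbb E[Y_j(0)\mid H_j],\qquad \gamma_j^\dagger(a,H_j)=\mathbb E[Y_j(a)-Y_j(0)\mid H_j],$$

$$\gamma_j^*(a,H_j^*)=\mathbb E[\gamma_j^\dagger(a,H_j)\mid H_j^*].$$

The target is $\gamma_j^*$, as in TMD's Equation (2). The decision $D_j=d_j(H_j^*)$ maximizes $\gamma_j^*(\cdot,H_j^*)$. Taking $H_k^*=H_k$ for all $k$ gives the optimal ATS, whose blips we denote by $\gamma_j$.

### 3.1 Nonparametric identification

Define pseudo-outcomes by

$$W_K=Y,\qquad W_{j-1}=W_j+\gamma_j^\dagger(D_j,H_j)-\gamma_j^\dagger(A_j,H_j).\tag{7}$$

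We show that, for every $j$,

$$\mathbb E[W_j\mid A_j,H_j]=m_j(H_j)+\gamma_j^\dagger(A_j,H_j).\tag{8}$$

The variable $Y_j(a)$ is a finite sum, over treatment sequences $\bar a$, of $Y^{\bar a}$ times the indicator that $\bar a$ is the sequence followed. Each indicator is a function of $H_j$ and $\underline X_{j+1}^{\bar a}$. Applying A.2 to each term gives

$$\mathbb E[Y_j(a)\mid A_j,H_j]=m_j(H_j)+\gamma_j^\dagger(a,H_j).\tag{9}$$

We may substitute $A_j$ or $D_j$ for $a$ in (9), since both are functions of $(A_j,H_j)$. Hence (8) says that $W_j$ and $Y_j(A_j)$ have the same mean given $(A_j,H_j)$. This holds for $j=K$ by A.1. If it holds at time $j\ge2$, then

$$\mathbb E[W_{j-1}\mid A_j,H_j]=m_j(H_j)+\gamma_j^\dagger(D_j,H_j)=\mathbb E[Y_j(D_j)\mid A_j,H_j].$$

By A.1, $Y_j(D_j)=Y_{j-1}(A_{j-1})$. Conditioning on $(A_{j-1},H_{j-1})$, which is part of $H_j$, gives (8) at time $j-1$.

Under A.3, Equation (8) determines $\gamma_j^\dagger$ from the joint law of $(W_j,A_j,H_j)$. This in turn determines $\gamma_j^*$, $D_j$ and $W_{j-1}$, so all the blips are identified.

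### 3.2 Estimators

We model $\gamma_j^\dagger$ by $Z_j(a,H_j)^\top\psi_j^\dagger$ and $\gamma_j^*$ by $Z_j^*(a,H_j^*)^\top\psi_j^*$, and abbreviate the regressors as $Z_j(a)$ and $Z_j^*(a)$. Starting from $\hat W_K=Y$, the following steps are performed for $j=K,\dots,1$.

1. Solve (3) with response $\hat W_j$, by dWOLS or G-estimation, to obtain $\hat\psi_j^\dagger$.
2. For the "CE" estimator, set $\hat Q_j(a)=Z_j(a)^\top\hat\psi_j^\dagger$. For the "integrate" estimator, set $\hat Q_j(a)=\hat\zeta_j(a)^\top\hat\psi_j^\dagger$, where $\hat\zeta_j(a)$ is the integral of $Z_j(a)$ against an estimated law of $H_j$ given $H_j^*$. Obtain $\hat\psi_j^*$ by least squares regression of $\hat Q_j(a)$ on $Z_j^*(a)$, over all subjects and all $a$. When the integral already has the form of the model, this regression just reads off its coefficients.
3. Let $\hat D_j$ be the smallest maximizer of $Z_j^*(a)^\top\hat\psi_j^*$. If $j\ge2$, set
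$$\hat W_{j-1}=\hat W_j+\{Z_j(\hat D_j)-Z_j(A_j)\}^\top\hat\psi_j^\dagger.$$

The first two steps are those of TMD's four estimators. The update in Step 3 is the correction. In place of $W_j$, TMD estimate

$$\tilde Y_j^*=Y+\sum_{k>j}\{\gamma_k^*(D_k,H_k^*)-\gamma_k(A_k,H_k)\}.\tag{10}$$

The two algorithms agree at time $K$, and so are identical when $K=1$.

### 3.3 Double robustness

We use the following conditions at each time $j$:

- (C.1) *Blip models*: the models for $\gamma_j^\dagger$ and $\gamma_j^*$ are correct. For dWOLS, the model for $\gamma_j^\dagger$ is hierarchical.
- (C.2) *Nuisance models*: the treatment model or the treatment-free model for $m_j$ is correct. Which one may vary with $j$.
- (C.3) *Regularity*: $Y$, $F_j$, $Z_j(a)$ and $Z_j^*(a)$ are square integrable, and $\hat T_j\approx T_j$. The matrices $M_j=\mathbb E[T_jR_j^\top]$ and $M_j^*=\sum_a\mathbb E[Z_j^*(a)Z_j^*(a)^\top]$ are nonsingular. For the integrate estimator, $\hat\zeta_j(a)\approx\mathbb E[Z_j(a)\mid H_j^*]$.

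Condition C.3 spells out the regularity that TMD leave implicit. If the optimal PATS is not unique, C.1 and C.2 are understood to hold for every choice of it, with the same $\psi_j^\dagger$ and $\psi_j^*$, so that these parameters are well defined.

**Theorem.** *Under A.1–A.3 and C.1–C.3, each of the four estimators in Section 3.2 satisfies $\hat\psi_j^\dagger\to\psi_j^\dagger$ and $\hat\psi_j^*\to\psi_j^*$ for $j=1,\dots,K$.*

*Proof.* Suppose that the maximizers $D_2,\dots,D_K$ are almost surely unique; Appendix A removes this restriction. We argue backward from the hypothesis $\hat W_j\approx W_j$, which holds for $j=K$, and follow the three steps of the algorithm.

*Step 1.* By (1), the solution of (3) converges to $M_j^{-1}\mathbb E[T_jW_j]$. By (8) and C.1, the response $W_j$ satisfies (2). Hence (4) gives $\hat\psi_j^\dagger\to\psi_j^\dagger$.

*Step 2.* It follows that $\hat Q_j(a)\approx Q_j(a)$, where $Q_j(a)$ is $\gamma_j^\dagger(a,H_j)$ for the CE estimator and $\gamma_j^*(a,H_j^*)$ for the integrate estimator. In both cases $\mathbb E[Q_j(a)\mid H_j^*]=Z_j^*(a)^\top\psi_j^*$. So, by (1),

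$$\hat\psi_j^*\to(M_j^*)^{-1}\sum_a\mathbb E[Z_j^*(a)Q_j(a)]=\psi_j^*.$$

*Step 3.* Let $j\ge2$, and let $N_\varepsilon$ be the event that some treatment $a$ satisfies

$$0<\gamma_j^*(D_j,H_j^*)-\gamma_j^*(a,H_j^*)\le2\varepsilon\max_b|Z_j^*(b)|.$$

There are finitely many treatments, so $N_\varepsilon$ decreases to the empty set as $\varepsilon\downarrow0$. When $|\hat\psi_j^*-\psi_j^*|\le\varepsilon$, each fitted blip is within $\varepsilon\max_b|Z_j^*(b)|$ of the true one. Outside $N_\varepsilon$, every maximizer of the fitted blip then maximizes the true blip. Thus, with probability tending to one,

$$\mathbb P_n|Z_j(\hat D_j)-Z_j(D_j)|^2\le4\,\mathbb P_n\big[I(N_\varepsilon)\max_a|Z_j(a)|^2\big].\tag{11}$$

The right side converges to its expectation, which tends to zero with $\varepsilon$ by dominated convergence. Therefore $Z_j(\hat D_j)\approx Z_j(D_j)$, and $\hat W_{j-1}\approx W_{j-1}$. ∎

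The ATS blips $\gamma_j$ need not be modeled, whereas TMD require correct models for them. The double robustness of ordinary dWOLS and G-estimation is the special case $H_j^*=H_j$.

### 3.4 The original pseudo-outcome

The same proof gives the limit of TMD's unchanged algorithm. Fix $j$ and suppose, as they do, that the linear models for $\gamma_k$ and $\gamma_k^*$ are consistently estimated for $k>j$. Take their regressors to be square integrable. Since $\gamma_k^*(D_k,H_k^*)=\max_aZ_k^*(a)^\top\psi_k^*$ and the maximum is a Lipschitz function, the estimated version of (10) is $\approx\tilde Y_j^*$, with or without ties. Put

$$\Delta_j(a,H_j)=\mathbb E[\tilde Y_j^*-W_j\mid A_j=a,H_j],\qquad b_j(a,H_j)=\Delta_j(a,H_j)-\Delta_j(0,H_j).$$

By (8), the regression of $\tilde Y_j^*$ on $(A_j,H_j)$ has treatment-free part $m_j+\Delta_j(0,\cdot)$ and blip $\gamma_j^\dagger+b_j$. Assume C.1 and C.3, assume C.2 for this treatment-free part, and assume that this blip lies in the fitted model $Z_j(a)^\top\psi$. Steps 1 and 2 of the proof then give

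$$\hat\psi_j^*\to\psi_j^*+(M_j^*)^{-1}\sum_a\mathbb E[Z_j^*(a)\,b_j(a,H_j)].\tag{12}$$

Under these conditions, **the original estimator is consistent if and only if the sum in (12) is zero**.

TMD's recursion asserts that $\Delta_j=0$, and whenever this holds, (12) proves their conclusion as stated. It holds for $j=K$, and whenever $H_k^*=H_k$ for all $k>j$, because then $\tilde Y_j^*=W_j$. It also holds for $j=K-1$ if $H_K^*$ contains $(A_{K-1},H_{K-1})$. Indeed, $\tilde Y_{K-1}^*-W_{K-1}=\gamma_K^*(D_K,H_K^*)-\gamma_K^\dagger(D_K,H_K)$ has mean zero given $H_K^*$.

## 4 Counterexamples

### 4.1 Scenarios

Each of the two terms in the sum (10) can cause bias, and we give one scenario for each. Treatments are binary, and treatment randomization is independent of the counterfactuals given the history.

In Scenario 1, $K=2$ and the only covariate is a baseline variable $X\sim\text{Bernoulli}(1/2)$. Let

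$$P(A_1=1\mid X)=\frac{1+2X}{4},\qquad P(A_2=1\mid H_2)=\frac12,\qquad Y^{a_1,a_2}=a_2(1+4X)-a_1.$$

The tailoring variables are $H_1^*=\varnothing$ and $H_2^*=A_1$. We take $F_1=(1,X)$, $F_2=(1,X,A_1)$, $Z_1(a)=Z_1^*(a)=a$, $Z_2(a)=a(1,X)$ and $Z_2^*(a)=a(1,A_1)$.

In Scenario 2, $K=3$ and the treatments are independent fair coins. Let $U$ be an independent uniform random sign. The only covariate is $X_3$, and

$$X_3^{\bar a}=a_1a_2U,\qquad Y^{\bar a}=a_1+a_2+a_3(1+9X_3^{\bar a}).$$

The tailoring variables are $H_j^*=\bar A_{j-1}$. We take $F_1=1$, $F_2=(1,A_1)$, $F_3=(1,A_1,A_2,X_3)$, $Z_1(a)=a$, $Z_2(a)=a(1,A_1)$, $Z_3(a)=a(1,X_3)$ and $Z_j^*(a)=a$.

In both scenarios we use main-term logistic treatment models, overlap weights or $S=Z$, and the empirical conditional law for integration. Assumptions A.1–A.3 hold and there are no ties. All treatment, treatment-free and blip models are correct, including those for the ATS.

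### 4.2 Results

In Scenario 1, $\mathbb E[X\mid A_1]=(1+2A_1)/4$. Hence

$$\gamma_2(a,H_2)=a(1+4X),\qquad\gamma_2^*(a,A_1)=a(2+2A_1),$$

so $D_2=1$ and $\psi_1^*=-1$. The two pseudo-outcomes are

$$\tilde Y_1^*=2+A_1,\qquad W_1=1+4X-A_1.$$

All four original estimators converge to $+1$. They recommend a treatment that lowers every patient's outcome. The error arises because $\gamma_2^*$ averages over $X$ given $A_1$, which turns the confounding of $A_1$ into an apparent effect.

In Scenario 2, $\gamma_3(a,H_3)=a(1+9X_3)$ and $\gamma_3^*=\gamma_2^*=a$. Hence $D_3=D_2=1$ and $\psi_1^*=1$. Under the optimal ATS, the mean gain at time 3 is $\mathbb E\max(0,1+9a_1a_2U)=1+4a_1a_2$, so $\gamma_2(a,H_2)=a(1+4A_1)$. We find $\tilde Y_2^*=1+A_1+A_2$, so the later blips are consistently estimated. At the first time-point, however,

$$\tilde Y_1^*=2+A_1-4A_1A_2,\qquad W_1=2+A_1+9X_3.$$

Their means given $A_1$ are $2-A_1$ and $2+A_1$. The original estimators converge to $-1$. Replacing $\gamma_k^*(D_k,H_k^*)$ by $\gamma_k^\dagger(D_k,H_k)$ in (10) only adds the mean-zero term $9X_3$, so the term $\gamma_k(A_k,H_k)$ must be replaced as well.

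| | True $\psi_1^*$ | Limit using (10) | Limit using (7) |
|---|---|---|---|
| Scenario 1 | $-1$ | $+1$ | $-1$ |
| Scenario 2 | $+1$ | $-1$ | $+1$ |

## 5 Discussion

The proof has two substantive parts. Equation (8) reduces each time-point to a regression problem, and Equation (6) shows that a correct treatment model makes the blip equations of that problem redundant at the true blip. No closed form for the blip estimator is needed. The argument is the same for all balancing weights, for both estimation methods and for any finite number of treatment levels.

The correction does not affect TMD's main simulation study or their breast cancer analysis, which involve a single decision. With several decisions, it shortens the algorithm by removing the preliminary estimation of the ATS. The variables excluded from tailoring are averaged out to choose a treatment, but they must be kept when the effect of that choice is passed back to earlier times.

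Our results concern consistency in models that are linear in their parameters, and do not address confidence intervals. As in TMD, "optimal" refers to the backward definition in Section 3. Backward induction need not maximize the mean outcome over a restricted class of strategies (Sakaguchi, 2024).

## Appendix A - Ties between treatments

Some convention on ties is unavoidable, because the target can depend on how they are broken. For example, take two fair randomizations, no tailoring variables and $Y^{a_1,a_2}=a_2(2a_1-1)$. Then $\gamma_2^*=0$, and $\gamma_1^*(1)$ equals $0$ if $d_2=0$ and $2$ if $d_2=1$. We now prove the theorem under the convention of Section 3.3.

We use the following uniform law of large numbers (van der Vaart and Wellner, 1996, Sections 2.4 and 2.6). Let $g$ be integrable. Let $C_\eta$, for $\eta\in\mathbb R^p$, be a fixed finite Boolean combination of fixed events and events $\{V^\top\eta>0\}$, where each $V$ is a fixed function of the data. These sets form a Vapnik–Chervonenkis class, and

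$$\sup_\eta\big|\mathbb P_n[gI(C_\eta)]-\mathbb E[gI(C_\eta)]\big|\to0.$$

Take as induction hypothesis that $\hat\psi_k^\dagger$ and $\hat\psi_k^*$ are consistent for all $k>j$. Among the maximizers of $\gamma_k^*$, let $d_k^{\eta_k}$ select the smallest one with the largest value of $Z_k^*(a)^\top\eta_k$. Every $\eta=(\eta_k)_{k>j}$ thus defines optimal rules after time $j$. Let $W_j^\eta$ be the corresponding pseudo-outcome (7). These variables are all bounded by one square-integrable function. By (8) and (4), the second block of $M_j^{-1}\mathbb E[T_jW_j^\eta]$ is $\psi_j^\dagger$ for every $\eta$.

Set $\hat\eta_k=\hat\psi_k^*$. When $|\hat\psi_k^*-\psi_k^*|\le\varepsilon$, we have $\hat D_k=d_k^{\hat\eta_k}(H_k^*)$ outside the event $N_\varepsilon$ for time $k$. The bound (11) and the induction hypothesis therefore give $\mathbb P_n|\hat W_j-W_j^{\hat\eta}|^2\to0$. By Cauchy–Schwarz,

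$$\mathbb P_n[\hat T_j\hat W_j]-\mathbb P_n[T_jW_j^{\hat\eta}]\to0.$$

Now $T_jW_j^\eta$ is a fixed integrable function plus finitely many terms $T_j\gamma_k^\dagger(a,H_k)\,I\{d_k^{\eta_k}(H_k^*)=a\}$. The uniform law applies to each term, so

$$\sup_\eta\big|\mathbb P_n[T_jW_j^\eta]-\mathbb E[T_jW_j^\eta]\big|\to0.$$

The expectations $\mathbb E[T_jW_j^\eta]$ are bounded in $\eta$, and $\mathbb P_n[\hat T_jR_j^\top]\to M_j$. The solution of (3) therefore differs by $o_p(1)$ from $M_j^{-1}\mathbb E[T_jW_j^\eta]$ evaluated at $\eta=\hat\eta$. Hence $\hat\psi_j^\dagger\to\psi_j^\dagger$. Step 2 of the proof is unchanged and gives $\hat\psi_j^*\to\psi_j^*$, which completes the induction. ∎
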